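\documentclass[11pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,theorem}
\usepackage[a4paper,margin=2.2cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{pro}[lem]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{oss}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exa}[lem]{Example}}
\newenvironment{D}[1][]{\noindent{\em Proof#1: }}{\hfill$\blacksquare$\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Cp}[1]{\mathbb{CP}^{#1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\lt}{\mathfrak t}
\newcommand{\GC}{G^{\C}}
\newcommand{\tM}{\tilde M}
\newcommand{\tZ}{\tilde Z}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\tO}{\tilde\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\labelenumi}{\roman{enumi})}

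\title{Bimeromorphic invariance of locally conformal K\"ahler reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a compact connected group act on a compact non-K\"ahler complex manifold, and consider all the locally conformal K\"ahler structures for which the action is twisted Hamiltonian. We show that their reductions are either all empty or all canonically bimeromorphic. No assumption is made on the Lee classes, on the regularity of the zero level, or on the stabilizers. Only finitely many reduced complex spaces occur, and only one if the manifold contains no rational curves. No component of a reduction is globally conformal K\"ahler. A blown-up Hopf manifold shows that two reductions need not be biholomorphic.
\end{abstract}

\section{Introduction}

The K\"ahler quotient of a compact complex manifold depends on the metric. When $\mathrm{SO}(3)$ acts on $(\Cp1)^4$, for instance, the quotient is empty, a point or a curve according to the areas of the four factors. This dependence has been studied since the work of V.~Guillemin and S.~Sternberg \cite{GS}, notably by I.~Dolgachev and Y.~Hu \cite{DH} and by M.~Thaddeus \cite{Tha}; see also \cite{HH,HM} and, for torus actions, \cite{WY}.

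Reduction was brought into locally conformal K\"ahler geometry by R.~Gini, L.~Ornea and M.~Parton \cite{GOP}, who also give an account of an earlier unpublished construction of O.~Biquard and P.~Gauduchon. Their reduction theorem \cite[Theorem 4.1]{GOP} concerns a twisted Hamiltonian action of a group $G$ with momentum map $\mu$. If $0$ is a regular value and $G$ acts freely and properly on $\mu^{-1}(0)$, then $\mu^{-1}(0)/G$ is locally conformal K\"ahler. With P.~Piccinni they showed in \cite{GOPP} that compact Vaisman manifolds reduce to Vaisman manifolds. They also presented the reduced manifold as a quotient of a K\"ahler reduction by the original group of homotheties. M.~Stanciu \cite{Sta} treated non-zero regular values, under further conditions in the complex case.

In all these results the conformal structure is fixed. Here we let it vary on a compact complex manifold, among the structures which are not globally conformal K\"ahler. We strengthen the reduction theorem as follows (Theorem~\ref{main}). {\em With no regularity or freeness assumption, $\mu^{-1}(0)/G$ is a normal locally conformal K\"ahler space, none of whose components is globally conformal K\"ahler. Up to a canonical bimeromorphic map it is the same for all the structures making the action twisted Hamiltonian, and only finitely many complex spaces arise.} In particular neither the emptiness nor the dimension of the quotient depends on the metric, in contrast with the K\"ahler case.

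The usual way of comparing two K\"ahler quotients is to join the two metrics by a segment. This cannot be done on $M$ when the Lee classes differ. It can be done on a common K\"ahler covering, but there the metrics are incomplete, and the zero level might escape to infinity during the deformation. The main part of this paper is an estimate which excludes this.

In section~\ref{setting} we fix the setting and recall the singular K\"ahler reduction of P.~Heinzner, A.~Huckleberry and F.~Loose, from which the normal complex structure of the quotient comes directly. In section~\ref{weights} we prove a {\L}ojasiewicz inequality for the time a gradient trajectory spends below a given level. In section~\ref{signs} we show that two momentum maps must have compatible signs on invariant subvarieties. These two facts give the estimate, in section~\ref{estimate}. The reduction theorem is proved in section~\ref{theorem}. In section~\ref{examples} we show that ``bimeromorphic'' cannot be replaced by ``biholomorphic''.

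\section{The momentum map and the K\"ahler covering}\label{setting}

Let $(M,J)$ be a compact connected complex manifold of complex dimension $n\ge2$. Let $G$ be a compact connected Lie group of biholomorphisms of $M$, with maximal torus $\T$. The Lie algebras $\g\supset\lt$ carry an invariant Euclidean norm $\|\cdot\|$, and their elements are identified with vector fields. The complexification $\GC$ acts holomorphically, and $\exp(itX)$ acts as the flow $\phi^X_t$ of $JX$. We call the integral curves of $JX$ the {\em $X$-trajectories}. We put $d^cu=-du\circ J$.

A Hermitian metric $g$ is locally conformal K\"ahler if $\Omega=g(J\cdot,\cdot)$ satisfies $d\Omega=\omega\wedge\Omega$ for a closed $1$-form $\omega$, the Lee form.

\begin{defi}
A locally conformal K\"ahler structure $[g]$ on $(M,J)$ is {\em admissible} if $\omega$ is not exact, $G$ preserves $[g]$, and the action is twisted Hamiltonian. The last condition means that for each $X\in\g$ there is a function $\mu^X$ with $\iota_X\Omega=d\mu^X-\mu^X\omega$.
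\end{defi}

We always choose a $G$-invariant metric in $[g]$. Then $0=\mathcal L_X\Omega=\omega(X)\Omega$, so $\omega(X)=0$. Since $d-\omega$ is injective on functions, the momentum map $\mu\colon M\to\g^*$ is unique, hence equivariant.

From now on $[g]$ and $[g']$ are two admissible structures, possibly equal. Objects attached to $[g']$ carry a prime, and the two structures may be exchanged in every statement. Let $p\colon\tM\to M$ be the smallest connected covering on which both Lee forms are exact, say $\omega=df$ and $\omega'=df'$. Its deck group $\Gamma$ acts faithfully by adding constants to $(f,f')$. As $\omega(X)=\omega'(X)=0$, the action of $\GC$ lifts to $\tM$ and commutes with $\Gamma$, and $G$ preserves $f$ and $f'$. The form $\tO=e^{-f}\Omega$ is K\"ahler, with momentum map $\tmu=e^{-f}\mu$.

Distances in $\tM$ refer to the complete metric $p^*g$. Positive constants denoted by $C$ may change from line to line. Along an $X$-trajectory we have
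\begin{equation}\label{flow}
\frac d{dt}\tmu^X=e^{-f}|X|^2,\qquad
\frac d{dt}\mu^X=|X|^2+\omega(JX)\mu^X .
\end{equation}
In particular the sign of $\mu^X$ is non-decreasing along it.

\begin{oss}\label{linear}
Let $\mathfrak h$ be the Lie algebra of the stabilizer in $\T$ of a point $z$. There are holomorphic coordinates centered at $z$ in which $\phi^X_t$, for $X\in\mathfrak h$, is given by $z_k\mapsto e^{t\lambda_k(X)}z_k$. The $\lambda_k$ are the isotropy weights. The function $\tmu^X$ is locally constant on the zero set of $X$.

A trajectory with $\int_0^\infty|X|^2dt<\infty$ converges to a zero of $X$. Indeed $|X|\to0$ along it. Near an accumulation point in $M$, a non-zero coordinate with $\lambda_k(X)>0$ would carry it to a region where $|X|$ is bounded away from $0$.
\end{oss}

The {\em Kempf--Ness function} on $\tM\times\GC$ and the {\em weights} of $x\in\tM$ are defined by
\[
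F(x,k\exp iX)=\int_0^1\tmu^X(\phi^X_tx)\,dt\quad(k\in G),\qquad
w(x,X)=\lim_{t\to\infty}\tmu^X(\phi^X_tx)\in\R\cup\{+\infty\}.
\]
It is standard that $F$ is smooth, that $F(x,h_2h_1)=F(x,h_1)+F(h_1x,h_2)$, and that $F(x,\cdot)$ is geodesically convex on the symmetric space $G\backslash\GC$; see \cite{Mun}.

Let $\mathrm{act},\mathrm{pr}\colon\tM\times\GC\to\tM$ be the action and the projection. Then
\[
\mathrm{pr}^*\tO+dd^cF=\mathrm{act}^*\tO\ge0 .
\]
Indeed, the difference of the two sides is a closed $(1,1)$-form. It is annihilated by the generators of left translations by $G$, hence by all vectors tangent to $\GC$, and it vanishes on $\tM\times\{1\}$.

We shall use the {\em minimum principle} of Kiselman \cite{Kis} and Loeb \cite{Loe}. Let $B$ be a ball. Let $u$ be a plurisubharmonic function either on $B\times\GC$, invariant under left translations by $G$, or on $B\times(\R^k+iU)$, with $U$ open and convex, invariant under translations by $\R^k$. Then the infimum of $u$ over the second variable is plurisubharmonic or identically $-\infty$ on $B$. Thus the infima of $F$ taken below become plurisubharmonic, or $-\infty$, after adding a local potential of $\tO$.

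Call $x\in\tM$ {\em semistable} if the closure of $\GC x$ meets $\tmu^{-1}(0)$, and let $S$ be the set of such points. The following theorem holds for any K\"ahler manifold with a holomorphic action of $\GC$ and an equivariant momentum map for $G$. A convenient summary is \cite[section~1]{GH}.

\begin{teo}[\cite{HL,HHL,HH}]\label{kaehler}
The set $S$ is open and has an analytic Hilbert quotient $\pi\colon S\to Q$, with the following properties.
\begin{enumerate}
\item $Q$ is a normal complex space, and $\pi$ induces a homeomorphism $\tmu^{-1}(0)/G\to Q$. Each fibre contains exactly one orbit which is closed in $S$, namely the one meeting $\tmu^{-1}(0)$. Every other orbit of the fibre has larger dimension and contains this one in its closure.
\item $\pi$ maps closed (respectively analytic) $\GC$-invariant subsets to closed (respectively analytic) subsets. Invariant holomorphic maps on $\pi$-saturated open sets factor through $\pi$.
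\item Each point of $Q$ has a neighborhood $V$ such that on $\pi^{-1}(V)$ one has $\tO=dd^c\rho$ and $\tmu^X=JX\rho$. Here $\rho$ is smooth and $G$-invariant, and is proper and bounded below on each fibre. The restrictions of these functions to $\tmu^{-1}(0)$ define a canonical K\"ahler structure on $Q$, with continuous local potentials.
\end{enumerate}
\end{teo}

Since $f$ and $f'$ are $G$-invariant, $\Gamma$ acts freely and properly discontinuously on $Q$, by homotheties. Hence $\mu^{-1}(0)/G=Q/\Gamma$ is a compact normal {\em locally conformal K\"ahler space}. Under the hypotheses of \cite[Theorem 4.1]{GOP} this is the structure given there, by the uniqueness part of that theorem. As a complex space it is the analytic Hilbert quotient of $M^{ss}=p(S)$, so it only depends on this set.

The {\em periods} of a connected component of $Q/\Gamma$ are the constants $f\circ\gamma-f$, where $\gamma$ stabilizes a component of $Q$ above it. The component is {\em globally conformal K\"ahler} if they all vanish.

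\begin{lem}\label{sublevel}
If $x\in S$, then $F(x,\cdot)$ is bounded below, and so $w(x,\cdot)\ge0$. If $K\subset S$ is compact and $R\ge0$, then $\{hx: x\in K,\ F(x,h)\le R\}$ is relatively compact in $S$.
\end{lem}

\begin{D}
On $\pi^{-1}(V)$ we have $F(x,h)=\rho(hx)-\rho(x)$, which gives the first claim. Let $x_j\to x$ in $K$ and $F(x_j,\exp iX_j)\le R$. By convexity $\rho\le\rho(x_j)+R$ on the path $\phi^{X_j}_tx_j$, $0\le t\le1$. Let $N\subset\pi^{-1}(V)$ be a compact neighborhood of the compact set $\{y:\pi(y)=\pi(x),\ \rho(y)\le\rho(x)+R\}$. If infinitely many of the paths met $\partial N$, this set would meet $\partial N$. So the paths stay in $N$ for large $j$.
\end{D}

\begin{lem}\label{generic}
Let $P\subset\tM$ be a connected complex submanifold with $\inf_P\|\tmu\|=0$. The points of $P$ having a negative weight form a locally pluripolar subset of $P$.
\end{lem}

\begin{D}
Using a faithful unitary representation and the Hilbert--Schmidt norm, put $\sigma(h)=\log(\|h\|^2+\|h^{-1}\|^2)$. This function is plurisubharmonic and $G$-invariant, and $\sigma(\exp iX)$ is comparable to $1+\|X\|$. For $\varepsilon>0$, the function $\inf_h(F(x,h)+\varepsilon\sigma(h))$ is finite where $\|\tmu(x)\|$ is small enough. By the minimum principle it is $-\infty$ only on a locally pluripolar subset of $P$. Every point with a negative weight belongs to this subset for some $\varepsilon=1/k$.
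\end{D}

\section{Trajectories of bounded weight}\label{weights}

Let $\Sigma\subset\lt$ be a compact convex subset of an affine hyperplane not containing $0$, and let $c\in\R$. Put
\begin{align*}
A(\Sigma,c)&=\{x\in\tM: w(x,Y)\le c\text{ for some }Y\in\Sigma\},\\
\tau(x)&=\sup\{T\ge0:\tmu^Y(\phi^Y_Tx)\le c\text{ for some }Y\in\Sigma\},
\end{align*}
with $\sup\emptyset=0$. The next proof adapts the use of Demailly's approximation for exponentially H\"older plurisubharmonic functions, see \cite{BFJ,Ras}.

\begin{pro}\label{loj}
The set $A=A(\Sigma,c)$ is analytic. On every compact subset of $\tM$ there are $C,a>0$ such that
\[
\min\{1,\dist(x,A)\}\le Ce^{-a\tau(x)} .
\]
\end{pro}

\begin{D}
For $b>c$ let
\[
u_b(x)=\inf\{F(x,\exp itY)-bt:\ Y\in\Sigma,\ t\ge0\}.
\]
Work in a small coordinate ball on which $\tO=dd^c\psi$. The map $tY\mapsto t$ is linear on the cone over $\Sigma$. So $\psi+u_b$ is plurisubharmonic or identically $-\infty$, by the minimum principle.

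Suppose $u_b(x)=-\infty$. By convexity in $t$ and compactness of $\Sigma$, there is $Y\in\Sigma$ with $F(x,\exp itY)\le bt$ for all $t\ge0$, that is, $w(x,Y)\le b$. Since $w$ is lower semicontinuous, we get
\begin{equation}\label{poles}
\bigcap_{b>c}\{u_b=-\infty\}\subset A .
\end{equation}

The fields $JY$ and the form $df$ come from the compact manifold $M$. Hence there is $\Lambda>0$ such that $F(\cdot,\exp iTY)$ is $Ce^{\Lambda T}$-Lipschitz on our ball, for all $Y\in\Sigma$ and $T\ge0$. For finite $T\le\tau(x)$ there is $Y\in\Sigma$ with $F(x,\exp iTY)\le cT$. Therefore
\begin{equation}\label{ball}
u_b(y)\le C-(b-c)T\qquad\text{if }\dist(x,y)\le e^{-\Lambda T}.
\end{equation}

Put $m_b=(2n\Lambda+2)/(b-c)$. Let $\mathcal I_b$ be the sheaf of holomorphic germs $h$ such that $|h|^2e^{-m_b(\psi+u_b)}$ is locally integrable. It is coherent by Nadel's theorem, and its zero set is contained in $\{u_b=-\infty\}$ by Skoda's lemma \cite[Chapter~5]{Dem}. Let $h$ be a germ of $\mathcal I_b$ at $x_0$, and let $x$ be near $x_0$. The mean value inequality on a ball of radius $e^{-\Lambda T}/C$, together with \eqref{ball}, gives $|h(x)|^2\le Ce^{2n\Lambda T-m_b(b-c)T}$. Hence
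\[
|h(x)|\le Ce^{-\tau(x)} .
\]
In particular $h$ vanishes on $A$, where $\tau=\infty$. By \eqref{poles}, $A$ is the common zero set of all the $\mathcal I_b$. It is therefore analytic, and near $x_0$ it is defined by finitely many such germs $h_i$. The {\L}ojasiewicz inequality $\min\{1,\dist(x,A)\}\le C\sum|h_i(x)|^a$, see \cite{Loj}, ends the proof.
\end{D}

A decreasing sequence of analytic sets is stationary on compact sets. Taking $\Sigma=\{X\}$, we obtain:

\begin{cor}\label{ordered}
For $X\in\lt$, the values of $w(\cdot,X)$ on a compact set contain no infinite strictly decreasing sequence. In particular $w(\cdot,X)$ takes countably many values on $\tM$.
\end{cor}

\begin{oss}\label{descend}
For $c=0$ both $A$ and $\tau$ are $\Gamma$-invariant. So $p(A)$ is a $\T$-invariant analytic subset of $M$, and the inequality of Proposition~\ref{loj} holds on all of $\tM$.
\end{oss}

\section{Compatibility of two momentum maps}\label{signs}

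An {\em invariant subvariety} will mean an irreducible $\T$-invariant analytic subset $Z\subset M$. It is then $\T^\C$-invariant. The irreducible components $\tZ$ of $p^{-1}(Z)$ are permuted transitively by $\Gamma$. They have a common stabilizer $\Gamma_Z$, and $\tZ/\Gamma_Z$ is compact.

We say that $Z$ is {\em strict} for $[g]$ if $\Gamma_Z$ does not preserve $f$, or equivalently if $f$ is unbounded on $\tZ$. In this case $\Gamma_Z$ multiplies $\tmu$ by arbitrarily large factors, so that
\begin{equation}\label{scaling}
\tmu^X\text{ bounded below on }\tZ\quad\Longrightarrow\quad\mu^X\ge0\text{ on }Z .
\end{equation}

\begin{lem}\label{minimum}
Let $X\in\lt$, and assume that $\tmu^X|_{\tZ}$ attains its minimum at $z$. Then $X(z)=0$, the coordinates $z_k$ with $\lambda_k(X)<0$ vanish on $\tZ$ near $z$, and $\tmu'^X|_{\tZ}$ also attains its minimum at $z$.
\end{lem}

\begin{D}
By \eqref{flow}, $X(z)=0$. Split the coordinates of Remark~\ref{linear} as $(y_-,y_0,y_+)$, according to the sign of $\lambda_k(X)$. Suppose that points of $\tZ$ with $y_-\ne0$ accumulate at $z$. Follow their trajectories backwards until $|y_-|$ reaches a small fixed value. The resulting points accumulate at a point $(y_-,0,0)\ne z$ of $\tZ$. Its trajectory converges to $z$, which contradicts the minimality of $\tmu^X(z)$.

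So every point of $\tZ$ near $z$ flows backwards to a point $(0,y_0,0)$, where $\tmu'^X$ equals $c=\tmu'^X(z)$. The analytic set $\{w'(\cdot,-X)\le-c\}$ thus contains a non-empty open subset of $\tZ$, and hence all of $\tZ$. This gives $\tmu'^X\ge c$ on $\tZ$.
\end{D}

\begin{pro}\label{sign}
Let $Z$ be an invariant subvariety, and let $X\in\lt$ be not identically zero on $Z$.
\begin{enumerate}
\item $Z$ is strict for $[g]$ if and only if it is strict for $[g']$.
\item If $Z$ is strict and $\mu^X\ge0$ on $Z$, then $\mu'^X\ge0$ on $Z$.
\end{enumerate}
\end{pro}

\begin{D}
If $Z$ is not strict for $[g]$, then $\tmu^X$ attains its minimum and its maximum on $\tZ$. So $\tmu'^X$ is bounded there, by Lemma~\ref{minimum}. If $Z$ were strict for $[g']$, then \eqref{scaling} would give $\mu'^X=0$ on $Z$, hence $X=0$ on $Z$. This proves i).

If $\mu^X$ has a zero on $Z$, then ii) follows from Lemma~\ref{minimum} and \eqref{scaling}. So assume $\mu^X>0$ on $Z$, and put $m=\dim Z$.

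\smallskip
{\em The case $m\ge2$.} For this case only, rescale $g$ near $Z$ so that $\mu^X=1$. Then $\omega=-g(JX,\cdot)$. Since $JX$ is tangent to $Z$, the Laplacian of the regular part of $Z$ satisfies
\begin{equation}\label{laplace}
d(d^cu\wedge\Omega^{m-1})=(m-1)!\,\Delta u\,\mathrm{vol},\qquad
\Delta u=\tr_\Omega(dd^cu|_Z)-(m-1)\,JXu .
\end{equation}
By Stokes' theorem on analytic sets, Green's formula holds on $p^{-1}(Z)$ for restrictions of smooth functions, one of them compactly supported.

By \eqref{scaling} it is enough to show that $\tmu'^X$ is bounded below on $\tZ$. Suppose it is not. For $r\in\R$ put
\[
v_r(x)=\inf_{t\ge0}\big(e^{-r}F'(x,\exp(-itX))-t\big)\le0,\qquad s=f'+r .
\]
The minimum principle gives $dd^cv_r\ge-e^{-s}\Omega'$. The function $v_r$ is finite where $w'(\cdot,-X)>e^r$, hence somewhere on each $\tZ$. It is therefore locally integrable on $p^{-1}(Z)$. This holds locally uniformly in $r$, because $e^rv_r$ decreases with $r$. Moreover $e^{-r}F'(x,\exp(-itX))\le Ce^{Ct-s}$, so that
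\begin{equation}\label{decay}
v_r\le C-s/C\qquad\text{where }s\ge0 .
\end{equation}

Discard the countably many $r$ for which $e^r$ is a value of $w'(\cdot,-X)$, see Corollary~\ref{ordered}. Consider the region $s>s_0$, with $s_0$ so large that $|\tmu'^X|<e^r$ there. At a point of this region either $v_r=-\infty$, or the infimum is attained at the unique time $t>0$ at which $-\tmu'^X$ reaches $e^r$. In the second case $v_r$ is smooth near the point, and moving the point along its trajectory gives
\[
JXv_r=-1-e^{-s}\mu'^X .
\]
By \eqref{laplace}, after increasing $s_0$ independently of $r$, we have $\Delta v_r\ge m-1-Ce^{-s}\ge1/2$ wherever $s>s_0$ and $v_r$ is finite.

Let $\chi$ be a smooth convex function with $\chi=0$ on $(-\infty,-R-1]$ and $\dot\chi=1$ on $[-R,\infty)$. As $v_r$ is upper semicontinuous, $\chi(v_r)$ is smooth on $\{s>s_0\}$, and $\Delta\chi(v_r)\ge\dot\chi(v_r)/2$. Choose a smooth $\zeta\colon\R\to[0,1]$ which vanishes on $(-\infty,s_0+1]$ and equals $1$ on $[s_0+2,\infty)$. Choose also a smooth compactly supported $\kappa\ge0$ on $\tM$ with $\sum_{\gamma}\kappa\circ\gamma=1$. Apply Green's formula and integrate in $r$. With integrals over $p^{-1}(Z)\times\R$, we get
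\[
\frac12\iint\dot\chi(v_r)\,\kappa\,\zeta(s)\le\iint\chi(v_r)\,\Delta\big(\kappa\,\zeta(s)\big).
\]
Both integrands are bounded, and have compact support by \eqref{decay}.

A deck transformation changes the pair $(v_r,s)$ only by a shift of $r$. Hence the functions $\int\chi(v_r)\zeta(s)\,dr$ and $\int\chi(v_r)\dot\zeta(s)\,dr$ are $\Gamma$-invariant. Since $\sum\kappa\circ\gamma=1$, the terms on the right which contain derivatives of $\kappa$ integrate to zero. Furthermore
\[
\iint\kappa\,\Delta\zeta(s)=\int_Z\Delta f'=0,
\]
because $d^cf'\wedge\Omega^{m-1}$ descends to $Z$. Using $|\chi(v)-\chi(0)|\le|v|$, we conclude that
\[
\frac12\iint\dot\chi(v_r)\,\kappa\,\zeta(s)\le\iint|v_r|\,\kappa\,|\Delta\zeta(s)| .
\]
The right side is independent of $R$. It is finite, as $\kappa\,\Delta\zeta(s)$ has compact support in $p^{-1}(Z)\times\R$. When $R\to\infty$ the left side tends to $\frac12\iint\kappa\,\zeta(s)=\infty$, by Fatou's lemma. This is a contradiction.

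\smallskip
{\em The case $m=1$.} The normalization of $Z$ is not simply connected and carries a non-zero holomorphic vector field, so it is an elliptic curve. Thus $Z$ is a single orbit of the flows of $X$ and $JX$, and its trajectories are recurrent. Suppose that $\mu'^X<0$ at some point of $Z$. By recurrence, \eqref{flow} and $X$-invariance, $\mu'^X<0$ on all of $Z$.

Let $B\subset M$ be the union of the complete $X$-trajectories on which $\mu^X\ge0$, and $B'$ the union of those on which $\mu'^X\le0$. Both are analytic by Remark~\ref{descend}, and both contain $Z$. An irreducible component of $B$ which meets $Z$ contains $Z$, and so is strict. By the cases already proved it must have dimension $1$. Thus $Z$ is a connected component of $B$. Exchanging the two structures and replacing $X$ by $-X$, we see that it is also a connected component of $B'$.

Choose a compact neighborhood $N$ of $Z$ on which $\mu^X>0>\mu'^X$, and which meets $B\cup B'$ only in $Z$. A backward half-trajectory contained in $N$ lies in $B$, and a forward one lies in $B'$. So both lie in $Z$. Since $n\ge2$, there are points $x_j\notin Z$ tending to $Z$. Their forward trajectories reach $\partial N$ for the first time at times $t_j\to\infty$. A limit of these exit points lies on $\partial N$ and has its backward half-trajectory in $N$, a contradiction.
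\end{D}

\section{A uniform bound for opposed segments}\label{estimate}

\begin{defi}
A segment of an $X$-trajectory in $\tM$ is {\em opposed} if $\mu^X\ge0\ge\mu'^X$ along it.
\end{defi}

The class of opposed segments is unchanged if we exchange the two structures and reverse time.

\begin{teo}\label{bound}
The diameters of the opposed segments are bounded, uniformly in $X\in\g$.
\end{teo}

\begin{D}
After conjugation we may take $X\in\lt$. Suppose the statement is false. Choose an invariant subvariety $Z$ of minimal dimension such that $p^{-1}(Z)$ contains opposed segments $y_j\colon[0,T_j]\to\tM$ with diameters tending to infinity. Let $X_j$ be their directions.

Then $\Gamma_Z\ne1$, so $Z$ is strict for both structures by Proposition~\ref{sign}. If $Y\in\lt$ vanishes on $Z$, then $\mu^Y=\mu'^Y=0$ on $Z$ by \eqref{scaling}. We may therefore take the $X_j$ in the unit sphere of a complement to the space of such $Y$. Passing to a subsequence, $X_j\to X$, where $X$ is not identically zero on $Z$. Note that $T_j\to\infty$.

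\smallskip
{\em Claim.} Let $Z_1\subsetneq Z$ be a $\T$-invariant analytic subset, and let $C_0,a>0$. Let $y,z\colon[t_0,t_1]\to\tM$ be $Y$-trajectories, with $Y\in\lt$ and $\|Y\|\le2$. Assume that $y$ is opposed, that $z$ lies over $Z_1$, and that
\[
\dist(y(t),z(t))\le C_0e^{-a(t_1-t)} .
\]
Then the diameter of $y$ is bounded in terms of $Z_1$, $C_0$ and $a$.

Indeed, the times at which $\mu^Y(z)<0$ form an initial interval $I$. As $\mu^Y(y)\ge0$, we have $|\mu^Y(z(t))|\le Ce^{-a(t_1-t)}$ on $I$. By \eqref{flow},
\[
|Y|^2\le2\frac d{dt}\mu^Y+C(\mu^Y)^2 .
\]
By the Cauchy--Schwarz inequality, the length of $z$ over $I\cap[t_1-k-1,t_1-k]$ is then at most $Ce^{-ak/2}$. So $z|_I$ has bounded length. The same argument applies to the final interval on which $\mu'^Y(z)>0$. What remains of $z$ is an opposed segment over an irreducible component of $Z_1$, and it has bounded diameter by the minimality of $Z$. This proves the claim.

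\smallskip
By Proposition~\ref{sign}, either $\mu^X$ and $\mu'^X$ both change sign on $Z$, or both are $\ge0$, or both are $\le0$.

\smallskip
{\em Both change sign.} Let $\Sigma$ be a small closed ball around $X$ in the affine hyperplane $X+X^\perp$. We choose it so that some point of $Z$ has $\mu'^Y>0$ for all $Y\in\Sigma$, and some point of $Z$ has $\mu^Y<0$ for all $Y\in\Sigma$. Rescaling slightly, we may assume $X_j\in\Sigma$. By the choice of $\Sigma$,
\[
Z_1=Z\cap p\big(A'(\Sigma,0)\cup A(-\Sigma,0)\big)
\]
is a proper $\T$-invariant analytic subset of $Z$.

If $t\le T_j/2$, the forward trajectory of $y_j(t)$ keeps $\mu'^{X_j}\le0$ for a time $T_j/2$. If $t\ge T_j/2$, its backward trajectory keeps $\mu^{X_j}\ge0$ for a time $T_j/2$. Remark~\ref{descend} and the regular separation of analytic sets \cite{Loj} give $a>0$ such that
\[
\dist(y_j(t),p^{-1}Z_1)\le Ce^{-aT_j}\qquad\text{for all }t\in[0,T_j]\text{ and large }j .
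\]
Choose $\Lambda>0$ such that $\phi^Y_t$ is $e^{\Lambda t}$-Lipschitz for $Y\in\Sigma$ and $t\ge0$. Fix an integer $N\ge\Lambda/a$, and cut $[0,T_j]$ into $N$ equal intervals. On such an interval $[t_0,t_1]$, let $z$ be the $X_j$-trajectory starting at a point of $p^{-1}Z_1$ nearest to $y_j(t_0)$. Then
\[
\dist(y_j(t),z(t))\le Ce^{-aT_j+\Lambda(t-t_0)}\le Ce^{-\Lambda(t_1-t)} .
\]
By the claim, each of the $N$ pieces of $y_j$ has bounded diameter, a contradiction.

\smallskip
{\em Neither changes sign.} By symmetry we may assume that both are $\ge0$. By Lemma~\ref{minimum}, the set $Z_1=Z\cap\{\mu'^X=0\}$ is the intersection of $Z$ with some components of the zero set of $X$. It is thus a proper $\T$-invariant analytic subset of $Z$. On $y_j$ we have $0\le\mu'^X\le C\|X-X_j\|$. So for large $j$ the segment $y_j$ lies over an arbitrarily small neighborhood of $Z_1$.

By Lemma~\ref{minimum}, a point $y\in Z$ close to $Z_1$ has the form $(0,y_0,y_+)$ in linearizing coordinates. Hence $q(y)=\lim_{t\to-\infty}\phi^X_ty$ exists and lies in $Z_1$. Moreover $\mu'^X(y)$, $|X(y)|^2$ and $\dist(y,q(y))^2$ are all comparable to $|y_+|^2$, uniformly because $Z_1$ is compact. The map $q$ lifts to the covering and commutes with the flows, so $q\circ y_j$ is an $X_j$-trajectory over $Z_1$.

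Near $Z_1$, the function $\mu'^X$ vanishes to second order on the zero set of $X$. The fields $JY$, $Y\in\lt$, are tangent to that set, so $JY\mu'^X$ also vanishes there to second order. Together with \eqref{flow}, this gives $a>0$ such that, for large $j$,
\[
\frac d{dt}\mu'^X(y_j)=JX\mu'^X+J(X_j-X)\mu'^X\ge2a\,\mu'^X(y_j).
\]
Thus $\dist(y_j(t),q(y_j(t)))\le Ce^{-a(T_j-t)}$, and the claim again gives a contradiction.
\end{D}

For $s\in[0,1]$ consider on $\tM$ the K\"ahler form $(1-s)\tO+s\tO'$, with momentum map $\tmu_s=(1-s)\tmu+s\tmu'$. We write $F_s$, $w_s$ and $\pi_s\colon S_s\to Q_s$ for the associated objects.

\begin{cor}\label{trap}
For every compact $K\subset S$ there is a compact $\hat K\subset\tM$ with the following property. If $x\in K$, $s\in[0,1]$ and $w_s(x,\cdot)\ge0$, then the closure of $\GC x$ contains a point $y\in\hat K$ with $\tmu_s(y)=0$. If moreover $x\in S'$ and $0<s<1$, one can take $y\in S\cap S'$.

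In particular, a point $x\in S$ belongs to $S'$ if and only if $w'(x,\cdot)\ge0$.
\end{cor}

\begin{D}
Consider the points $\phi^X_1x$, with $x\in K$ and $X\in\g$, at which $\mu^X\le0$ or $\mu'^X\le0$. In the first case $F(x,\exp iX)\le0$, so these points form a bounded set by Lemma~\ref{sublevel}. Otherwise the point is the end of an opposed segment, which starts either at $x$ or at a point of the first kind. By Theorem~\ref{bound}, all these points lie in a compact set $\hat K$.

Assume $w_s(x,\cdot)\ge0$, and let $\varepsilon>0$. The set of $X\in\g$ with $F_s(x,\exp iX)+\varepsilon\|X\|\le0$ is compact. Otherwise convexity would produce a unit vector $X$ with $w_s(x,X)\le-\varepsilon$. So this function attains its minimum at some $X$. Put $y_\varepsilon=\phi^X_1x$.

Differentiating along the ray through $X$ gives $\tmu_s^X(y_\varepsilon)\le0$, hence $y_\varepsilon\in\hat K$. Since $\|X\|$ is the distance from the base point in $G\backslash\GC$, minimality also gives $\|\tmu_s(y_\varepsilon)\|\le\varepsilon$. Take for $y$ an accumulation point as $\varepsilon\to0$.

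If $x\in S\cap S'$, then $F(x,\cdot)$ and $F'(x,\cdot)$ are bounded below. For $0<s<1$, the inequality $F_s(x,\exp iX)\le0$ then bounds both from above. So $y\in S\cap S'$ by Lemma~\ref{sublevel}. The last statement follows from the case $s=1$ and Lemma~\ref{sublevel}.
\end{D}

\section{The reduction theorem}\label{theorem}

\begin{teo}\label{main}
Let $(M,J)$ be a compact connected complex manifold of complex dimension at least $2$, and let $G$ be a compact connected Lie group of biholomorphisms of $M$.
\begin{enumerate}
\item For every admissible structure, $\mu^{-1}(0)/G$ is a compact normal locally conformal K\"ahler space, possibly empty. None of its connected components is globally conformal K\"ahler. If some point of $\mu^{-1}(0)$ has finite stabilizer, the space is connected and has the same periods as $\omega$.
\item For any two admissible structures, $\mu^{-1}(0)/G$ and $\mu'^{-1}(0)/G$ are either both empty or bimeromorphic. The bimeromorphic map is induced by the identity of $M$.
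\item As $[g]$ runs through all the admissible structures, only finitely many sets $M^{ss}$ occur. Hence only finitely many complex spaces $\mu^{-1}(0)/G$ occur.
\item If $M$ contains no rational curve, then $M^{ss}$ and the complex space $\mu^{-1}(0)/G$ do not depend on the admissible structure.
\end{enumerate}
\end{teo}

\begin{D}[ of i)]
The structure was described in section~\ref{setting}. Take $[g']=[g]$, so that $\Gamma$ is the group of periods of $\omega$. The connected components of $S$ correspond to those of $Q$.

Suppose that a component $S_0$ has trivial stabilizer in $\Gamma$. Then $S_0\cap\tmu^{-1}(0)$ is compact, and a compact neighborhood $K\subset S_0$ of it meets every orbit in $S_0$. Put $\Psi(x)=\inf_hF(x,h)$, which is finite on $S_0$. If $\Psi(x)\ge-R$ and $hx\in K$, then $F(hx,h^{-1})\le R$. By Lemma~\ref{sublevel}, $\Psi|_{S_0}$ tends to $-\infty$ at the boundary of $S_0$. Extended by $-\infty$, it is therefore plurisubharmonic on $\tM$ up to local potentials of $\tO$. So $S_0$ is dense. This is absurd, since it is disjoint from its translates.

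Now assume that $x_0\in\tmu^{-1}(0)$ has finite stabilizer, and let
\[
N=\{x\in\tM: w(x,X)\le0\text{ for some }X\ne0\}.
\]
Then $x_0\notin N$. The set $N$ is a finite union of sets $G\cdot A(\Sigma,0)$, with each $\Sigma$ contained in a closed Weyl chamber. For such a $\Sigma$ there is a Borel subgroup $B$ such that the rays $G\exp(itY)$ and $G\exp(itY)b$ are asymptotic for all $Y\in\Sigma$ and $b\in B$. A convex function which is bounded above on a ray is bounded above on every asymptotic ray. So $A(\Sigma,0)$ is $B$-invariant. As $\GC/B=G/\T$ is compact, Proposition~\ref{loj} and the proper mapping theorem show that $N$ is analytic.

For $x\notin N$ the function $F(x,\cdot)$ attains its minimum, so $x\in S$. Thus $S$ contains the complement of a proper analytic subset of $\tM$. It is therefore connected, and its stabilizer is $\Gamma$.
\end{D}

\begin{D}[ of ii)]
Since $\omega'$ is not exact, $\inf_{\tM}\|\tmu'\|=0$. By Corollary~\ref{trap} and Lemma~\ref{generic}, $S\setminus S'$ is a closed locally pluripolar subset of $S$. The same holds with $S$ and $S'$ exchanged. So $S$ is empty if and only if $S'$ is. Assume they are not. A closed locally pluripolar set does not disconnect a domain. Hence the components of $S$, of $S\cap S'$ and of $S'$ correspond bijectively and $\Gamma$-equivariantly.

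\smallskip
{\em A common open set.} The set $U=Q\setminus\pi(S\setminus S')$ is open. It consists of the points whose closed orbit lies in $S'$. We show that it is dense.

Let $S_0$ be a component of $S$, and let $Q_0=\pi(S_0)$, which is irreducible. Let $P$ be the intersection of all the $\GC$-invariant analytic subsets of $S_0$ which map onto $Q_0$. It contains all the closed orbits, so it maps onto $Q_0$. One of its irreducible components does so too, hence $P$ is irreducible. The locus $P_1\subset P$ where the orbit dimension is not maximal is a proper invariant analytic subset. So $\pi(P_1)$ is a proper analytic subset of $Q_0$, and the orbits in $P\setminus\pi^{-1}\pi(P_1)$ are closed in $S$.

By i) applied to $[g']$, some $\gamma\in\Gamma$ preserves $S_0$, and hence $P$, but does not preserve $f'$. Therefore $\inf\|\tmu'\|=0$ on the regular part of $P$. By Lemma~\ref{generic} and Corollary~\ref{trap}, $P\cap S'$ is dense in $P$. It follows that $U$ is dense in $Q_0$.

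Define $U'\subset Q'$ in the same way, and put $W=\pi^{-1}(U)\cap\pi'^{-1}(U')$. As $\pi$ and $\pi'$ are generically submersions, $W$ is dense in $S$ and in $S'$. It is $\pi$-saturated, because $\pi'$ is constant on the fibres of $\pi$ over $U$. It is likewise $\pi'$-saturated.

For $x\in W$ and $0<s<1$, Corollary~\ref{trap} gives a zero $y\in S\cap S'$ of $\tmu_s$ in the closure of $\GC x$. Then $\pi(y)=\pi(x)$, so $y\in W$. Since $W$ is open and invariant, it contains the whole $\pi_s$-fibre of $y$. Thus $W$ is a $\pi_s$-saturated open subset of $S_s$ for every $s\in[0,1]$. The set $U_0=\pi(W)$ is open and dense in $Q$, and we obtain open holomorphic embeddings
\[
\alpha_s\colon U_0\to Q_s,\qquad\alpha_s\circ\pi=\pi_s\ \text{ on }W .
\]

{\em Meromorphic extension.} Let $V\subset Q$ be open and relatively compact. Choose a compact $K\subset S$ which meets every orbit in $\pi^{-1}(V)$. By Corollary~\ref{trap}, $\alpha_s(V\cap U_0)$ is contained in the compact set
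\[
L_s=\pi_s\big(\hat K\cap\tmu_s^{-1}(0)\big).
\]
Hence the closure $\mathcal G_s\subset V\times Q_s$ of the graph of $\alpha_s$ is proper over $V$. We show that it is analytic. This is clear for $s=0$.

Fix $t\in[0,1]$. By compactness, $\hat K\cap\tmu_s^{-1}(0)\subset S_t$ for all $s$ near $t$. For such $s$, the set $O=Q_s\setminus\pi_s(S_s\setminus S_t)$ is an open neighborhood of $L_s$. The map $\pi_t$ induces a holomorphic map $\beta\colon O\to Q_t$ with $\beta\circ\alpha_s=\alpha_t$. If $\mathcal G_s$ is analytic, so is $\mathcal G_t=(\mathrm{id}\times\beta)(\mathcal G_s)$, by the proper mapping theorem.

Conversely, if $\mathcal G_t$ is analytic, so is $\mathcal R=(\mathrm{id}\times\beta)^{-1}(\mathcal G_t)\subset V\times O$. Since $W$ is saturated for all the quotient maps, the part of $\mathcal R$ over $V\cap U_0$ is exactly the graph of $\alpha_s$. An irreducible component of $\mathcal R$ which meets this graph projects to $V$ by a generically local biholomorphism. As $U_0$ is dense, the graph is dense in that component. So $\mathcal G_s$ is the union of these components. Being contained in $V\times L_s$, it is analytic in $V\times Q_s$.

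The set of $s$ for which $\mathcal G_s$ is analytic is thus open and closed, and it contains $1$. So $\alpha_1$ extends to a meromorphic map from $Q$ to $Q'$. By symmetry its inverse extends too. Both maps are $\Gamma$-equivariant, and they descend to mutually inverse meromorphic maps between $Q/\Gamma$ and $Q'/\Gamma$.
\end{D}

\begin{D}[ of iii)]
Since $M$ is compact, only finitely many algebras $\mathfrak h$ and systems of weights $\{\lambda_k\}$ occur in Remark~\ref{linear}. For each of them, and each set $I$ of indices, consider the rational polyhedral cone
\[
\{Y\in\mathfrak h:\lambda_k(Y)\le0\text{ for }k\in I\}.
\]
Choose finitely many generators of this cone, each of which generates a circle. Let $\Xi\subset\lt$ be the finite set of all these generators. It does not depend on the metric.

The {\em sign pattern} of an admissible structure is the list of the signs, $+$, $0$ or $-$, of $\mu^Y$ on the components of the zero set of $Y$ in $M$, for $Y\in\Xi$. There are finitely many possible patterns. It suffices to prove that $S\subset S'$ when $[g]$ and $[g']$ have the same pattern.

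Let $x\in S\setminus S'$. By Corollary~\ref{trap}, $w'(x,X)<0$ for some $X$. After conjugation we may take $X\in\lt$. The forward trajectory of $x$ stays in the compact set $\hat K$ constructed in the proof of that corollary. By \eqref{flow} and Remark~\ref{linear} it converges to a zero $z$ of $X$, and $\mu'^X(z)<0$.

Take a point $x_1$ of this trajectory close to $z$, and let $I$ index its non-zero coordinates. Then $X$ belongs to the corresponding cone. So one of its generators $Y\in\Xi$ satisfies $\mu'^Y(z)<0$, and hence $\mu^Y(z)<0$. The $Y$-trajectory of $x_1$ converges to a point in the same component of the zero set of $Y$ as $z$. Thus $w(x_1,Y)<0$, which contradicts $x_1\in S$.
\end{D}

\begin{D}[ of iv)]
We construct a rational curve whenever two sign patterns differ. Possibly after exchanging the structures, there are $X\in\pm\Xi$ and a zero $z\in\tM$ of $X$ such that
\[
c=\tmu'^X(z)<0\le\tmu^X(z).
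\]
If all the $\lambda_k(X)$ at $z$ were $\le0$, the analytic set $\{w'(\cdot,X)\le c\}$ would contain a neighborhood of $z$. Then $\tmu'^X\le c$ on $\tM$, which is impossible since $\inf\|\tmu'\|=0$. So there is a non-constant $X$-trajectory $y(t)$ tending to $z$ as $t\to-\infty$. Along it $\mu^X\ge0$.

Choose $\gamma_t\in\Gamma$ moving $y(t)$ into a fixed compact set. Then
\[
w'(\gamma_ty(t),-X)=|c|\,e^{f'(y(t))-f'(\gamma_ty(t))} .
\]
By Corollary~\ref{ordered} these positive numbers cannot accumulate at $0$. So $f'$ is bounded below along $y$.

If $\mu'^X\le0$ along all of $y$, then $y$ is bounded by Theorem~\ref{bound}. Otherwise $\tmu'^X(y(t))$ exceeds a positive constant for large $t$, which bounds $f'$ from above. In both cases $f'$ is bounded along $y$. Hence $\int|X|^2dt<\infty$ by \eqref{flow}, and $y(t)$ also converges as $t\to+\infty$. As $X$ generates a circle, the orbit map $\C^*\to M$ through $p(y(0))$ extends to a non-constant holomorphic map $\Cp1\to M$.
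\end{D}

\begin{oss}
When $M$ is compact, a group acting properly on a non-empty $\mu^{-1}(0)$ is compact. So Theorem~\ref{main} covers every case of \cite[Theorem 4.1]{GOP} in which $M$ is compact and not globally conformal K\"ahler, and in those cases the reduced manifold is connected. We do not claim connectedness when all the stabilizers on $\mu^{-1}(0)$ are infinite. Nor do we claim that an action which is twisted Hamiltonian for one structure is so for every invariant structure.
\end{oss}

\section{An example: a blown-up Hopf manifold}\label{examples}

We show that the bimeromorphic map of Theorem~\ref{main} cannot in general be replaced by a biholomorphism, even when the Lee classes agree.

Let $H$ be the quotient of $\C^3\setminus0$ by $z\mapsto2z$, with the structure given by $\tO=dd^c|z|^2$. Let $G$ be the circle with
\[
\phi^X_t(z_0,z_1,z_2)=(z_0,e^tz_1,e^{-t}z_2).
\]
Then $\tmu^X=2(|z_1|^2-|z_2|^2)$. The complement of $H^{ss}$ consists of the two elliptic curves covered by the $z_1$-axis and the $z_2$-axis. The map $(z_0,z_1z_2)$ identifies the reduction with the Hopf surface $H_0=(\C^2\setminus0)/\langle\mathrm{diag}(2,4)\rangle$, which contains no rational curve.

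Near the fixed point $o=(1,0,0)$ put $u=z_0-1$. Let $M$ be the blow-up of $H$ along the product of the ideals $(u,z_1,z_2)$ and $(u,z_1^2,z_2)$. Equivalently, we blow up $o$, and then the point of the exceptional divisor given by the $z_1$-direction. Call $D_1$ and $D_2$ the two exceptional divisors. For $a,b>0$ put
\[
\psi=a\log(|u|^2+|z_1|^2+|z_2|^2)+b\log(|u|^2+|z_1|^4+|z_2|^2).
\]
As in the construction of metrics on blow-ups in \cite{Tri}, replace $\tO$ near $o$ by $dd^c(|z|^2+\varepsilon\chi\psi)$. Here $\chi$ is an invariant cut-off function with small support, equal to $1$ near $o$. For small $\varepsilon>0$ this extends to a K\"ahler form across $D_1\cup D_2$. It defines an admissible structure on $M$, whose momentum map is locally $JX(|z|^2+\varepsilon\chi\psi)$.

\begin{exa}
Each $D_i$ is a toric surface. Along the trajectories in its open torus, $\tmu^X/2\varepsilon$ increases
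\[
\text{from }-(a+b)\text{ to }a\ \text{ on }D_1,\qquad\text{from }a-b\text{ to }a+2b\ \text{ on }D_2 .
\]
So every $\C^*$-orbit in the open torus of $D_1$ meets $\mu^{-1}(0)$. The image of $D_1\cap M^{ss}$ in the reduction is then an irreducible curve containing a copy of $\C^*$, that is, a rational curve. If $b>a$, the same holds for $D_2$, and the two curves are distinct. If $b<a$, then $\mu^X>0$ on $D_2$, and $D_2$ contains no semistable point.

The two elliptic curves above are still not semistable. Hence the blow-down induces a holomorphic map $\mu^{-1}(0)/G\to H_0$. Outside the images of $D_1$ and $D_2$ its fibres are finite, since each fibre of $H^{ss}\to H_0$ consists of finitely many orbits. Every rational curve of the reduction lies in a fibre. The reduction therefore contains exactly one rational curve if $b<a$, and exactly two if $b>a$. These two reductions of the same action on $(M,J)$ are not biholomorphic.
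\end{exa}

\end{document}
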